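\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{$\Pi^1_1$ conservation of Ramsey-like theorems\\ in every arity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{statement}[theorem]{Statement}
\newtheorem{question}[theorem]{Question}

\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\WKL}{\mathsf{WKL}_0}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\CSL}{\mathsf{CSL}}
\newcommand{\LCSL}{\mathsf{LCSL}}
\newcommand{\SPL}{\mathsf{SPL}}
\newcommand{\Card}{\mathsf{C}}
\newcommand{\BSig}{\mathsf{B}\Sigma^0}
\newcommand{\ISig}{\mathsf{I}\Sigma^0}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\uh}{{\upharpoonright}}
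\newcommand{\cat}{{}^\frown}

\begin{document}
\maketitle

\begin{abstract}
A Ramsey-like theorem asserts that every coloring of $n$-tuples admits an infinite set avoiding some prescribed finite patterns. We determine, in every arity, which of these theorems are $\Pi^1_1$-conservative over $\RCA+\BSig_2$. For $n\geq 3$, conservation holds exactly when no forbidden pattern is \emph{split}, a decidable condition involving binary trees. All the conservative statements of arity at least~3 follow from a single conservative principle. Each of the others proves one fixed $\Pi_5$-sentence which is independent of $\Sigma_2$-induction. We also show that the level Carlson-Simpson lemma is not $\Pi^1_1$-conservative over $\RCA$, which answers a question of Le Hou\'erou and Patey.
\end{abstract}

\section{Introduction}

A \emph{pattern} of arity $n$ with $k$ colors is a function $p:[m]^n\to k$, where $m\geq n$. Given $f:[\NN]^n\to k$, a set $\{x_0<\dots<x_{m-1}\}$ \emph{realizes} $p$ if $f(\{x_i:i\in s\})=p(s)$ for every $s\in[m]^n$. A finite family $\V$ of such patterns defines the following \emph{Ramsey-like theorem}, written $\RT^n_k(\V)$.
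\begin{quote}
For every coloring $f:[\NN]^n\to k$, there is an infinite set no subset of which realizes a pattern of $\V$.
\end{quote}
Ramsey's theorem, the Erd\H{o}s-Moser theorem and the thin set theorems with a fixed number of colors have this form.

Reverse mathematics compares such statements over the base theory $\RCA$; see Simpson~\cite{simpson}. One of its recurring problems is to find out what an infinitary partition theorem says about the integers. The benchmark is the collection scheme $\BSig_2$, which is equivalent to the infinite pigeonhole principle. Le Hou\'erou and Patey~\cite{lp} proved that the Carlson-Simpson lemma for 1-variable words and two colors is $\forall\Pi^0_4$-conservative over $\RCA+\BSig_2$, following a similar theorem for $\RT^2_2$ obtained with Yokoyama~\cite{lpy}. Full $\Pi^1_1$ conservation has since been proven for $\RT^2_2$ by Hwang~\cite{hwang}, and for the Ordered Variable Word theorem by Patey~\cite{patey-ovw}.

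These results treat one statement at a time. We ask instead where full conservation stops, and give a complete answer for Ramsey-like theorems.

Arrange the points of a pattern as the leaves of a binary tree. In Section~\ref{sec:split}, we attach to each tuple of leaves a \emph{code}, which records some of its branching nodes and some of its points. A pattern is \emph{split} if, for some tree, the color of a tuple depends only on its code. The \emph{splitting principle} $\SPL$ says that every finite coloring of tuples admits an infinite set all of whose patterns are split. Last, $\Card$ is a first-order $\Pi_5$-sentence, defined in Section~\ref{sec:unavoidable}, which is a form of the cardinality scheme for $\Sigma_3$-formulas.

\begin{maintheorem}\label{thm:main}
Let $n\geq 3$, and let $\V$ be a finite family of patterns of arity $n$ with $k$ colors. The following are equivalent.
\begin{itemize}
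\item[(1)] $\RCA+\BSig_2+\RT^n_k(\V)$ is $\Pi^1_1$-conservative over $\RCA+\BSig_2$.
\item[(2)] $\RCA+\ISig_2+\RT^n_k(\V)$ is $\Pi^1_1$-conservative over $\RCA+\ISig_2$.
\item[(3)] $\RCA+\BSig_2+\RT^n_k(\V)$ does not prove $\Card$.
\item[(4)] No pattern of $\V$ is split.
\item[(5)] $\RCA\vdash\SPL\to\RT^n_k(\V)$.
\end{itemize}
\end{maintheorem}

In arity at most~2, every true Ramsey-like theorem follows from $\RT^2_2$. Thus $\Pi^1_1$ conservation over $\RCA+\BSig_2$ is decidable for all Ramsey-like theorems, and $\WKL+\RT^2_2+\SPL$ is a conservative theory containing all the conservative ones (Corollary~\ref{cor:max}). When conservation fails, it fails for a $\Pi_5$-sentence, one quantifier above the level reached in~\cite{lp,lpy}.

The boundary already appears on four points. Given a 2-coloring of triples, list the colors of the four triples of a quadruple in lexicographic order. Asking for an infinite set on which the color changes at most twice along each list is conservative. Asking for at most one change is not (Corollary~\ref{cor:four}).

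\subsection{Organization of the paper}

Section~\ref{sec:background} reviews earlier work and the results we use. Split colorings are introduced in Section~\ref{sec:split}. The two halves of Main Theorem~\ref{thm:main} occupy the next two sections. In Section~\ref{sec:splitting}, we add solutions to $\SPL$ while preserving $\BSig_2$. In Section~\ref{sec:unavoidable}, we show that no split pattern can be avoided when $\Card$ fails. Section~\ref{sec:conservation} draws the conclusions and returns to variable words. Open questions are gathered in Section~\ref{sec:questions}.

\section{Ramsey-like theorems and models of arithmetic}\label{sec:background}

\subsection{Ramsey-like theorems in reverse mathematics}

\textit{Classification.} Ramsey-like theorems were introduced by Patey~\cite{patey-like}, who also allows infinite families of patterns. He characterized those admitting cone avoidance by exhibiting a maximal statement in each arity. Main Theorem~\ref{thm:main} has the same shape, with first-order consequences in place of cones.

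\textit{Conservation.} Cholak, Jockusch and Slaman~\cite{cjs} proved that $\RT^2_2$ is $\Pi^1_1$-conservative over $\RCA+\ISig_2$, and introduced the method of first-jump control. Fiori-Carones, Ko{\l}odziejczyk, Wong and Yokoyama~\cite{fkwy} related conservation over $\BSig_2$ to this method. The layout of Section~\ref{sec:splitting} follows Patey~\cite{patey-ovw}: a coded Scott ideal, Shore blocking, and a path through a tree of stems. We know Hwang's theorem only through the report in~\cite{patey-ovw}, and the case $n=2$ of our construction may well be close to its proof.

\textit{Non-conservation.} Conidis and Slaman~\cite{cs} showed that the rainbow Ramsey theorem for pairs implies the cardinality scheme for $\Sigma_2$-formulas. Section~\ref{sec:unavoidable} uses their idea of diagonalizing against boundedly many guesses, one jump higher. The way competing guesses are kept apart goes back to Jockusch~\cite{jockusch}.

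\subsection{Preliminary facts}

We write $(M,A)\models\Gamma$ if the scheme $\Gamma$ holds in $M$ with the set parameter $A$. Inside a model, ``finite'' means coded, and ``infinite'' means unbounded. We use the following standard facts; see~\cite{hp,belanger,fkwy}. Under $\ISig_1$, every initial segment of a jump is finite. If $(M,A)$ satisfies $\BSig_2$ or $\ISig_2$, then $(M,A')$ satisfies $\BSig_1+\exp$ or $\ISig_1$, respectively. Conversely, if $A'$ is $\Delta_1(P)$ and $(M,P)$ satisfies $\BSig_1+\exp$ or $\ISig_1$, then $(M,A)$ satisfies $\BSig_2$ or $\ISig_2$, respectively.

\begin{proposition}[Harrington; Simpson and Smith~\cite{ss}; H\'ajek~\cite{hajek}; see also~\cite{belanger}]\label{prop:path}
Let $\Gamma$ be one of $\BSig_1+\exp$, $\ISig_1$, $\BSig_2$, $\ISig_2$, and let $(M,A)\models\Gamma$ be countable. Every infinite $\Delta_1(A)$ binary tree has a path $P$ such that $(M,A\oplus P)\models\Gamma$.
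\end{proposition}

A set $Q=\bigoplus_i Z_i$ \emph{codes a Scott ideal over $A$} if $Z_0=A$ and, whenever the $e$th binary tree primitive recursive in $Z_0\oplus\dots\oplus Z_j$ is infinite, $Z_{1+\langle e,j\rangle}$ is a path through it. There is an infinite $\Delta_1(A)$ binary tree all of whose paths have this property (see~\cite[Section VIII.2]{simpson} and~\cite[Section 2]{patey-ovw}).

\begin{proposition}[Yokoyama~\cite{yokoyama}]\label{prop:amalg}
Let $T_0\supseteq\RCA$ and $T_1,T_2\supseteq T_0$ be $\Pi^1_2$-theories. If $T_1$ and $T_2$ are $\Pi^1_1$-conservative over $T_0$, then so is $T_1+T_2$.
\end{proposition}

\section{Split colorings}\label{sec:split}

A \emph{binary tree on} a finite non-empty set $F\subseteq\NN$ is obtained by cutting $F$ into two non-empty parts $L<R$, and then cutting each part recursively until only singletons, the \emph{leaves}, remain. The parts which are cut are the \emph{nodes}. Given $s\subseteq F$ with $|s|\geq 2$, let $\nu(s)$ be the smallest node containing $s$. Its cut divides $s$ into non-empty sets $s^-<s^+$.

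\begin{definition}
The \emph{code} of a non-empty set $s\subseteq F$ is the sequence
$$
c(s)=\begin{cases}
\langle\rangle & \text{if } |s|=1,\\
\langle\nu(s)\rangle\cat c(s^-) & \text{if } |s|\geq 2 \text{ and } |s^+|=1,\\
\langle s^-\rangle\cat c(s^+) & \text{if } |s|\geq 2 \text{ and } |s^+|\geq 2.
\end{cases}
$$
Each entry is tagged as a node or as a set of leaves.
\end{definition}

The code determines $|s|$. If $|s|\geq 2$, its last entry is a node $\mu$, the \emph{final node} of $s$. The preceding entries form the \emph{list} of $s$, which is non-empty as soon as $|s|\geq3$. By induction on $|s|$, each entry of the list is either an ancestor of $\mu$ having $\mu$ on its left side, or a non-empty set of leaves lying to the left of $\mu$.

Fix an arity $n\geq2$. In this section and the next, a \emph{coloring} is defined on the non-empty sets of size at most $n$. A coloring of $n$-tuples is extended by giving color~0 to the smaller sets.

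\begin{definition}
A finite non-empty set $F$ is \emph{$g$-split} if there is a binary tree on $F$ such that $c(s)=c(s')$ implies $g(s)=g(s')$, for all non-empty $s,s'\subseteq F$ of size at most $n$. A pattern $p:[m]^n\to k$ is \emph{split} if $m=\{0,\dots,m-1\}$ is $p$-split.
\end{definition}

Singletons are always split, and $g$ is constant on the singletons of a $g$-split set. Say that $g'$ \emph{refines} $g$ if $g(s)$ is a function of $g'(s)$ and $|s|$. Every $g'$-split set is then $g$-split. Moreover, a non-empty subset of a $g$-split set is $g$-split. Indeed, the nodes of the induced tree correspond injectively to nodes of the original tree, so equal codes in the former give equal codes in the latter.

\begin{statement}[$\SPL$]
For all $n\geq 2$ and $k\geq1$ and every $f:[\NN]^n\to k$, there is an infinite set all of whose finite non-empty subsets are $f$-split.
\end{statement}

Given a coloring $g$ and a finite set $L$, define a coloring of the sets $u>L$ by
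$$g^L(u)=\langle g(v\cup u): v\subseteq L,\ |v|+|u|\leq n\rangle .$$
The next lemma is the reason for the asymmetry in the definition of codes. In order to put $L$ in front of $R$, one has to anticipate the effect of single points of $R$ on $L$, but not the effect of larger subsets of $R$.

\begin{lemma}[$\RCA$]\label{lem:concat}
Let $L<R$ be finite non-empty sets, and let $g$ be constant on the singletons of $L\cup R$. Let $h$ be a coloring such that $h(v)=g(v\cup\{y\})$ for every $y\in R$ and every non-empty $v\subseteq L$ with $|v|<n$. If $L$ is $(g,h)$-split and $R$ is $g^L$-split, then $L\cup R$ is $g$-split.
\end{lemma}

\begin{proof}
Join the two witnessing trees under a common root. Let $s,s'$ have the same code. We may assume that they have at least two elements.

If the code starts with the root, then $s$ and $s'$ each have one point in $R$, and $c(s\cap L)=c(s'\cap L)$. So $g(s)=h(s\cap L)=h(s'\cap L)=g(s')$.

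Otherwise, the final node lies in the tree on $L$ or in the tree on $R$. In the first case $s,s'\subseteq L$, and we are done. In the second case, $s\cap L$ is the first entry of the code if this entry is a set of leaves of $L$, and is empty otherwise. The same holds for $s'$. Thus $s\cap L=s'\cap L$ and $c(s\cap R)=c(s'\cap R)$. It follows that $g^L(s\cap R)=g^L(s'\cap R)$, hence $g(s)=g(s')$.
\end{proof}

\section{The splitting principle}\label{sec:splitting}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:spl}
Let $\Gamma$ be $\BSig_2$ or $\ISig_2$. Then $\RCA+\Gamma+\SPL$ is $\Pi^1_1$-conservative over $\RCA+\Gamma$.
\end{theorem}

It rests on a one-step extension.

\begin{proposition}\label{prop:step}
Let $\Gamma$ be $\BSig_2$ or $\ISig_2$, let $(M,A)\models\Gamma$ be countable, and let $f:[M]^n\to k$ be $\Delta_1(A)$, with $n,k\in M$ and $n\geq2$. There is an infinite set $G\subseteq M$ such that $(M,A\oplus G)\models\Gamma$ and every finite non-empty subset of $G$ is $f$-split.
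\end{proposition}

\begin{proof}
We may assume that $f$ is coded in $A$. By Proposition~\ref{prop:path}, fix $Q=\bigoplus_iZ_i$ coding a Scott ideal over $A$, with $(M,Q)\models\Gamma$. All the sets and colorings below are obtained from $f$ and finitely many $Z_i$ by explicit primitive recursive operations. We identify them with their finite descriptions.

\smallskip\noindent
\textbf{Proof outline:}
We build $G$ as a union of finite pieces. Each piece makes as many computations of a given block halt as possible. The piece must be split for a coloring $h$ which depends on points yet to be chosen, so we look for a finite supply of pieces suitable for every $h$. If there is none, some $h$ witnesses the failure. We then require the rest of $G$ to be split for $h$ as well, and this lowers the number of computations that can still halt.

\smallskip\noindent
\textbf{Formal proof:}
For a finite non-empty set $\sigma$, let $N_a(\sigma)$ be the number of $e<a$ such that $\Phi_e^{\sigma\oplus Q}(e)$ halts with time and use at most $\max\sigma$. Such computations persist in end extensions of $\sigma$.

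A \emph{condition} is a triple $(\sigma,X,g)$. Here, $\sigma$ is a finite set, the \emph{stem}; $X>\sigma$ is a set, possibly finite or empty, the \emph{reservoir}; and $g$ is a coloring with a specified finite set of colors, constant on the singletons of $X$. Given a condition and $a\in M$, we define its \emph{$a$-successors} in two steps.

\smallskip\noindent
\textbf{Step a.} We recursively process triples $(Y,g',r)$ such that $g'$ is constant on the singletons of $Y$ and
\begin{equation}\label{eq:bound}
N_a(\sigma\cup F)\leq r\quad\text{for every $g'$-split }F\subseteq Y .
\end{equation}
The first triple is $(X\setminus[0,a],g,a)$. To process $(Y,g',r)$, let $D$ be the set of colors of $g'$, and ask the following $\Sigma_1(Q)$ question.
\begin{quote}
Is there some $b$ such that for every $D$-valued coloring $h$ on $Y\cap b$, some $(g',h)$-split set $F\subseteq Y\cap b$ satisfies $N_a(\sigma\cup F)\geq r$?
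\end{quote}
If so, the triple is \emph{accepted}. If not, and $r=0$, then $Y$ is empty, since singletons are split, and the triple is dropped. If not, and $r>0$, the counterexamples for the various $b$ form an infinite bounded tree. The Scott ideal provides a path $h$, whose index is computed from the triple. We partition $Y$ into the sets $Y_d=\{y\in Y:h(\{y\})=d\}$, and process $(Y_d,(g',h),r-1)$ for each $d\in D$. These triples satisfy~\eqref{eq:bound}, by the choice of $h$.

The recursion has depth at most $a+1$. All the questions that might be asked, whatever the answers, are bounded by a primitive recursive function of the input. The outcome is therefore primitive recursive in a finite initial segment of $Q'$, and exists in $M$. The sets $Y$ of the accepted triples partition $X\setminus[0,a]$, and their colorings refine $g$.

\smallskip\noindent
\textbf{Step b.} Let $(Y,g',r)$ be accepted, with least witness $b$. Each $y\in Y$ with $y\geq b$ defines a coloring $h_y$ on $Y\cap b$ by $h_y(v)=g'(v\cup\{y\})$ if $|v|<n$, with a fixed default value if $|v|=n$. For each $D$-valued coloring $h$ on $Y\cap b$, let $F_h$ be the least set given by the positive answer, and let $Y^h=\{y\in Y:y\geq b\wedge h_y=h\}$. Then
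$$\bigl(\sigma\cup F_h,\ Y^h,\ (g')^{F_h}\bigr)$$
is a condition. The $a$-successors of $(\sigma,X,g)$ are all the conditions obtained in this way. There are finitely many of them, and their reservoirs cover $X$ up to a bounded set.

\smallskip\noindent
\textbf{The tree of conditions.} Round~0 produces the $0$-successors of $(\emptyset,M,f)$; let $a_0=0$. Once round~$j$ is completed, let $a_{j+1}>a_j$ exceed the code of the whole computation so far, including the initial segment of $Q'$ which was used. Round $j+1$ produces the $a_{j+1}$-successors of all the conditions of round~$j$. We label each condition with its round and its ancestors, so that the labels of round $j$ lie in $[a_j,a_{j+1})$.

The set of codes of completed computations is $\Delta_1(Q')$ and has no greatest element. Its bounded initial segments are finite, so it is unbounded. Thus the $a_j$ are cofinal in $M$, even though their indices may form a proper cut. The properties stated in Steps~a and~b are $\Pi_1(Q)$, so they hold throughout any completed computation by $\ISig_1$. In particular, the reservoirs of each round cover a final segment of $M$, and each round produces at least one condition.

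Consider the binary strings $\rho$ which, for each $j$ with $a_{j+1}\leq|\rho|$, mark exactly one label in $[a_j,a_{j+1})$, these labels forming a chain of successors. They constitute an infinite $\Delta_1(Q')$ tree. By Proposition~\ref{prop:path}, it has a path $P$ such that $(M,Q'\oplus P)$ satisfies $\BSig_1+\exp$, and satisfies $\ISig_1$ if $\Gamma=\ISig_2$.

\smallskip\noindent
\textbf{Verification.} Along $P$, let $(Y_j,g_j,r_j)$ be the accepted triple used at round $j$, and let $F_j$ be the piece added to the stem. Write $\sigma_j=F_0\cup\dots\cup F_j$ and $G=\bigcup_jF_j$. As $F_j>a_j$, the set $G$ is infinite.

For $j\leq j'$, the set $F_j\cup\dots\cup F_{j'}$ is a $g_j$-split subset of $Y_j$. This follows from Lemma~\ref{lem:concat} by a bounded downward induction on $j$. Indeed, $g_{j+1}$ refines $g_j^{F_j}$, and all the later pieces lie in the set $Y_j^h$, where $h$ is the coloring for which $F_j$ was chosen. Taking $j=0$, every finite non-empty subset of $G$ is $f$-split.

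By~\eqref{eq:bound}, $N_{a_j}(\sigma_{j'})\leq r_j\leq N_{a_j}(\sigma_j)$ for all $j'\geq j$. So for $e<a_j$, the computation $\Phi_e^{G\oplus Q}(e)$ halts iff it is counted in $N_{a_j}(\sigma_j)$. Hence $(G\oplus Q)'$ is $\Delta_1(Q'\oplus P)$, and $(M,G\oplus Q)\models\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spl}]
Let $(M,A)\models\Gamma$ be countable. Iterate Proposition~\ref{prop:step} $\omega$ times, so that every coloring computable from a set already added is eventually treated. The sets which are $\Delta_1$ in finitely many of the added sets and $A$ form a model of $\RCA+\Gamma+\SPL$. Its first-order part is $M$ and it contains $A$, so every arithmetic property of $A$ is preserved.
\end{proof}

\section{Unavoidable patterns}\label{sec:unavoidable}

Fix a primitive recursive function $\xi$ such that $\forall v\,\xi(y,x,u,v)\in\emptyset'$ is a universal $\Pi_2$-formula in $x,u$, with index $y$. A binary string $\sigma$ \emph{refutes} $\langle x,u\rangle$ for $y$ if, for some $v<|\sigma|$, $\sigma(\xi(y,x,u,v))$ is defined and equal to~0. Let $\gamma(y,\sigma)$ be the first coordinate of the least pair below $|\sigma|$ which is not refuted for $y$, or $0$ if there is none. We say that $y$ \emph{guesses} $x$ if $\gamma(y,\emptyset'\uh t)=x$ for all sufficiently large $t$.

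\begin{statement}[$\Card$]
For every $a$, there is some $x$ which is not guessed by any $y<a$.
\end{statement}

This is a first-order $\Pi_5$-sentence.

\begin{lemma}\label{lem:independent}
$\RCA+\ISig_2$ does not prove $\Card$.
\end{lemma}

\begin{proof}
Let $M$ consist of the $\Sigma_3$-definable elements of a model of $\mathsf{PA}+\neg\mathsf{Con}(\mathsf{PA})$. By Paris and Kirby (see~\cite[Section IV.1]{hp}), $M$ is a nonstandard $\Sigma_3$-elementary submodel satisfying $\mathsf{I}\Sigma_2$. For each $x\in M$, there is a standard $y$ such that $x$ is the unique element satisfying $\exists u\forall v\,\xi(y,x,u,v)\in\emptyset'$. By $\mathsf{I}\Sigma_2$, there is a least witnessing pair, and all the smaller pairs are refuted by one initial segment of $\emptyset'$. So $y$ guesses $x$, and $\Card$ fails for every nonstandard $a$. Together with its $\Delta_1$-definable sets, $M$ is a model of $\RCA+\ISig_2$.
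\end{proof}

Our goal is the following theorem.

\begin{theorem}\label{thm:unavoidable}
Let $n\geq3$ and let $p:[m]^n\to k$ be a split pattern. Then $\RCA+\BSig_2+\neg\Card$ proves that there is a coloring $f:[\NN]^n\to k$ such that every infinite set has a subset realizing $p$.
\end{theorem}

Until the end of the section, we work in $\RCA+\BSig_2$, and fix $a$ such that every number is guessed by some $y<a$.

\begin{lemma}\label{lem:consequences}
The set $\emptyset'$ does not exist, and $\ISig_2$ holds.
\end{lemma}

\begin{proof}
If $\emptyset'$ exists, then $\BSig_2$ relative to $\emptyset'$ gives a single $t$ such that every $x\leq a$ is of the form $\gamma(y,\emptyset'\uh t)$ with $y<a$. This contradicts the finite pigeonhole principle.

Suppose that $\ISig_2$ fails. Then there are a cut $J$, bounded by some $b$, and a cofinal increasing map $j\mapsto t_j$ on $J$ with a $\Sigma^0_2$ graph (see~\cite[Section 1]{fkwy}, applied to the $\Delta^0_2$-definable sets). The partial function $(y,j)\mapsto\gamma(y,\emptyset'\uh t_j)$ is $\Sigma^0_2$ and maps a subset of $a\times b$ onto $\NN$. This contradicts the $\Sigma^0_2$ pigeonhole principle, which follows from $\BSig_2$.
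\end{proof}

\subsection{The coloring}

Enumerate $\emptyset'$ with exactly one new element at each stage, and let $\chi_x$ be the characteristic function of the set enumerated before stage $x$. The $\chi_x$ are strictly increasing in the lexicographic order. Hence each finite non-empty set $F$ carries a \emph{canonical} binary tree: a part $F'$ with at least two elements is cut according to the first bit on which the $\chi_x$, for $x\in F'$, disagree. We \emph{name} the node $F'$ by the longest common prefix of these $\chi_x$. If the nodes are replaced by their names, the code of $s$ is the same in the canonical tree of every $F\supseteq s$. We call it the \emph{canonical code} of $s$.

Let $q=\binom mn$. A \emph{task} is a function with values in $k$, whose domain consists of at most $q$ finite sequences. A \emph{request} is a finite sequence of tasks with pairwise disjoint domains.

\begin{lemma}\label{lem:g}
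There is a computable function $g(\lambda,\sigma)<k$ such that, for every request of length $aqK$ and all sufficiently large $t$, the function $g(\cdot,\emptyset'\uh t)$ extends at least $K$ tasks of the request.
\end{lemma}

\begin{proof}
Fix $\sigma$. The numbers $y<a$ for which $\gamma(y,\sigma)$ codes a request play in cyclic order. At its turn, $y$ picks the first task of its request which it has not picked yet, and whose domain is disjoint from those of all the tasks picked so far, if there is one. The process stops when nobody can pick. Let $g(\cdot,\sigma)$ extend all the picked tasks, and be~0 elsewhere.

Each pick makes at most $q$ tasks of any given request unavailable, and fewer than $aK$ picks precede the $K$th turn of a player. So a player whose request has length $aqK$ picks at least $K$ tasks. To conclude, recall that every request is guessed by some $y<a$.
\end{proof}

Define $f(s)=g(\lambda,\sigma)$, where $\lambda\cat\langle\sigma\rangle$ is the canonical code of the $n$-tuple $s$.

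\subsection{Realizing a pattern}

Fix a binary tree $T$ on $m$ witnessing that $p$ is split. By a \emph{subtree} of $T$, we mean a leaf, or a node together with all its descendants. The \emph{slots} of a subtree $U$ are the leaves to the left of $U$, and the proper ancestors of $U$ having $U$ on their left side. A \emph{context} for $U$ is an injective map $e$ sending the former to numbers and the latter to binary strings. A finite sequence of contexts is \emph{disjoint} if their ranges are pairwise disjoint.

Let $F$ be a set whose canonical tree is isomorphic to $U$ as an ordered tree. Extend $e$ to $U$ by sending each leaf to the corresponding point of $F$, and each node to the name of the corresponding node. If the final node $\mu$ of $s\in[m]^n$ lies in $U$, then the list $\lambda$ of $s$ only involves slots of $U$ and elements of $U$, so its image $e(\lambda)$ is defined. We say that $F$ \emph{realizes $U$ in the context $e$} if
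$$g(e(\lambda),e(\mu))=p(s)$$
for all such $s$. The tree $T$ itself has no slots, and a set which realizes $T$ in the empty context realizes $p$ for $f$.

A single context can be defeated by a suitably chosen infinite set. The point of the next proposition is that too many contexts cannot be defeated at once. Let $K_U=1$ if $U$ is a leaf, and $K_U=aqK_{U_0}+K_{U_1}$ if $U$ has left subtree $U_0$ and right subtree $U_1$.

\begin{proposition}\label{prop:realize}
Let $U$ be a subtree of $T$, let $H$ be an infinite set, and let $(e_i)_{i<K_U}$ be a disjoint sequence of contexts for $U$. Then some subset of $H$ realizes $U$ in some context $e_i$.
\end{proposition}

\begin{proof}
We use an external induction on $U$. The case of a leaf is trivial. Let $U$ have root $\mu$ and subtrees $U_0$ and $U_1$, and write $K_0=K_{U_0}$ and $K_1=K_{U_1}$. The slots of $U_0$ are those of $U$ together with $\mu$. The slots of $U_1$ are those of $U$ together with the leaves of $U_0$.

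Each context $e$ for $U$ defines a task: for every $s\in[m]^n$ with final node $\mu$ and list $\lambda$, map $e(\lambda)$ to $p(s)$. This is a function, since $e$ is injective and $p(s)$ depends only on the code of $s$. \emph{As $n\geq3$, these lists are non-empty.} Therefore disjoint contexts define tasks with disjoint domains. Say that a string $\sigma$ \emph{suits} $e$ if it is longer than the strings in the range of $e$, and $g(\cdot,\sigma)$ extends the task of $e$. In this case, let $e_\sigma$ be the context for $U_0$ which extends $e$ by $\mu\mapsto\sigma$.

A \emph{left half} for $e$ is a pair $(F,t)$ such that, with $\sigma=\emptyset'\uh t$:
\begin{itemize}
\item $\sigma$ suits $e$, and $F$ realizes $U_0$ in the context $e_\sigma$;
\item $\chi_x$ extends $\sigma\cat\langle0\rangle$ for every $x\in F$, although $t\in\emptyset'$.
\end{itemize}
This is a $\Sigma^0_2$ property.

\smallskip\noindent
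\textbf{Step a.} \emph{For every infinite set $H'$, among any $aqK_0$ disjoint contexts for $U$, one has a left half $(F,t)$ with $F\subseteq H'$.}

Suppose not, and call the given contexts $e^0,e^1,\dots$. By Lemma~\ref{lem:g}, there is some $t_0$ such that for every $t\geq t_0$, the string $\emptyset'\uh t$ suits at least $K_0$ of them.

A \emph{certificate} for a string $\sigma$ and a bit $\epsilon$ is a pair $(i,F)$ such that $\sigma$ suits $e^i$, the set $F\subseteq H'$ realizes $U_0$ in the context $e^i_\sigma$, and $\chi_x$ extends $\sigma\cat\langle\epsilon\rangle$ for every $x\in F$. Being a certificate is $\Delta_1(H')$. If $\sigma=\emptyset'\uh t$, then a certificate exists only for the true bit $\epsilon=\emptyset'(t)$. For $\epsilon=1$, this holds because $\emptyset'$ is enumerated. For $\epsilon=0$, it holds because there is no left half. Call $t$ \emph{certified} if $\emptyset'\uh t$ has a certificate for some bit.

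Assume that every $t\geq t_1$ is certified. Consider the strings obtained from $\emptyset'\uh t_1$ by repeatedly appending a bit for which there is a certificate. By bounded induction, each of them is an initial segment of $\emptyset'$. By $\Sigma^0_1$-induction, they have arbitrarily large lengths. So $\emptyset'$ is $\Delta_1(H')$, contradicting Lemma~\ref{lem:consequences}.

The uncertified numbers thus form an unbounded $\Sigma^0_2$ set. By $\ISig_2$, there is a finite increasing sequence $(u_j)_{j<K_0}$ of uncertified numbers above $t_0$. Each string $\sigma_j=\emptyset'\uh u_j$ suits at least $K_0$ contexts, so we can greedily choose distinct indices $i_j$ such that $\sigma_j$ suits $e^{i_j}$. Taking the $u_j$ larger than the lengths of all the strings in all the ranges, the contexts $e^{i_j}_{\sigma_j}$ for $U_0$ are disjoint.

Let $H''$ be a final segment of $H'$ on which every $\chi_x$ agrees with $\emptyset'$ up to and including $\max_ju_j$. By the induction hypothesis, some $F\subseteq H''$ realizes $U_0$ in some context $e^{i_j}_{\sigma_j}$. Then $u_j$ is certified, a contradiction.

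\smallskip\noindent
\textbf{Step b.} There are distinct indices $i_j<K_U$ and left halves $(F_j,t_j)$ for $e_{i_j}$, for $j<K_1$, such that $F_0<F_1<\cdots$ are subsets of $H$ lying above all the numbers in the ranges of the contexts. Indeed, the existence of such a sequence of a given length is $\Sigma^0_2$. A sequence of length less than $K_1$ leaves at least $aqK_0$ contexts unused, so Step~a, applied to a final segment of $H$, extends it. We conclude by $\ISig_2$.

Extend $e_{i_j}$ to a context $e'_j$ for $U_1$ by sending the leaves of $U_0$ to $F_j$ in increasing order. These $K_1$ contexts are disjoint. Let $H'$ be a final segment of $H$, above all the $F_j$, on which every $\chi_x$ agrees with $\emptyset'$ up to and including $\max_jt_j$. By the induction hypothesis, some $F'\subseteq H'$ realizes $U_1$ in some context $e'_j$.

Let $\sigma=\emptyset'\uh t_j$. Then $\chi_x$ extends $\sigma\cat\langle0\rangle$ for $x\in F_j$, and $\sigma\cat\langle1\rangle$ for $x\in F'$. So the canonical tree of $F_j\cup F'$ is isomorphic to $U$, and its root is named $\sigma$. The requirements with final node in $U_0$ are met by the choice of $F_j$, those with final node $\mu$ because $\sigma$ suits $e_{i_j}$, and those with final node in $U_1$ by the choice of $F'$. Hence $F_j\cup F'$ realizes $U$ in the context $e_{i_j}$.
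\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unavoidable}]
Apply Proposition~\ref{prop:realize} to $T$ and to $K_T$ copies of the empty context.
\end{proof}

\section{Conservation theorems}\label{sec:conservation}

We can now assemble the characterization.

\begin{proof}[Proof of Main Theorem~\ref{thm:main}]
If no pattern of $\V$ is split, then $\RCA$ verifies this finite fact, and every solution to $\SPL$ avoids $\V$. So (4) implies (5). By Theorem~\ref{thm:spl}, (5) implies (1) and (2). By Lemma~\ref{lem:independent}, each of (1) and (2) implies (3). Last, if $\V$ contains a split pattern, then $\RCA+\BSig_2+\RT^n_k(\V)$ proves $\Card$ by Theorem~\ref{thm:unavoidable}. So (3) implies (4).
\end{proof}

The hypothesis $n\geq3$ is necessary, since $\RT^2_2$ forbids split patterns and is conservative. Note that Hwang's theorem can be recovered from Theorem~\ref{thm:spl}. On a split set for a coloring $f$ of pairs, $f(x,z)\in\{f(x,y),f(y,z)\}$ whenever $x<y<z$, so $\SPL$ implies the Erd\H{o}s-Moser theorem. The latter, together with the ascending descending sequence principle, implies $\RT^2_2$. That principle is $\Pi^1_1$-conservative over $\RCA+\BSig_2$ by Chong, Slaman and Yang~\cite{csy}, and Proposition~\ref{prop:amalg} applies.

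\begin{corollary}\label{cor:max}
The theory $\WKL+\RT^2_2+\SPL$ is $\Pi^1_1$-conservative over $\RCA+\BSig_2$. A Ramsey-like theorem is $\Pi^1_1$-conservative over $\RCA+\BSig_2$ iff it is provable in this theory, and this is decidable from its forbidden patterns.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:spl}, Hwang's theorem, and Propositions~\ref{prop:path} and~\ref{prop:amalg}. In arity at least~3, the rest is Main Theorem~\ref{thm:main}, as a pattern has only finitely many binary trees. In arity at most~2, a statement forbidding a constant pattern is refutable in $\RCA$, and any other statement follows from $\RT^2_2$.
\end{proof}

\subsection{Quadruples and thin sets}

Write a pattern $p:[4]^3\to k$ as the sequence $p(012),p(013),p(023),p(123)$.

\begin{corollary}\label{cor:four}
Let $\V$ be a family of patterns of arity~3 on four points. Then $\RT^3_k(\V)$ is $\Pi^1_1$-conservative over $\RCA+\BSig_2$ iff, in every pattern of $\V$, consecutive colors are distinct.
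\end{corollary}

\begin{proof}
There are five binary trees on four points, and in each of them exactly two triples have the same code. These are $012$ and $013$ for $((01)(23))$ and $(0(1(23)))$; they are $013$ and $023$ for $(0((12)3))$ and $((0(12))3)$; and they are $023$ and $123$ for $(((01)2)3)$. So a pattern is split iff two consecutive colors are equal.
\end{proof}

For fixed $n$, there are at most $4^m$ trees on $m$ points, and each has $O(m^{n-1})$ codes of $n$-tuples. Hence, for $k\geq2$, the split patterns are a vanishing proportion of the $k^{\binom mn}$ patterns, and forbidding a typical large pattern is conservative. On the other hand, restricting the number of colors never is. Let $\RT^n_{k,\ell}$ assert that every $k$-coloring of $n$-tuples has an infinite set using at most $\ell$ colors. For $\ell$ large with respect to $n$, this statement does not imply $\mathsf{ACA}_0$, by Wang~\cite{wang}.

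\begin{corollary}
For $n\geq3$ and $1\leq\ell<k$, $\RCA+\BSig_2+\RT^n_{k,\ell}$ proves $\Card$.
\end{corollary}

\begin{proof}
Consider the tree in which every cut separates the least point from the others. Two tuples with the same code have the same least element. So $p(s)=\min(\min s,\ell)$ is a split pattern on $n+\ell$ points which uses $\ell+1$ colors. Apply Theorem~\ref{thm:unavoidable}.
\end{proof}

\subsection{Level Carlson-Simpson lemma}

We use the notation of~\cite{lp} for variable words. Given an $n$-variable word $u$, let $\pi(u)$ consist of the first positions of its variables and of its length. The statement $\LCSL^n$ asserts that for every finite coloring of the $n$-variable words over a finite alphabet, there is an $\omega$-variable word $W$ such that the color of $W[v]$ depends only on $\pi(W[v])$. Le Hou\'erou and Patey asked whether it is $\Pi^1_1$-conservative over $\RCA$. The guessing argument, one jump lower, shows that it is not.

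\begin{proposition}
For every $n\in\omega$, $\RCA+\LCSL^n$ proves a first-order sentence which is not provable in $\RCA$.
\end{proposition}

\begin{proof}
Repeat the proof of Lemma~\ref{lem:independent} with $\Sigma_2$-definable elements. This gives a primitive recursive function $\gamma_0$ and a model of $\RCA$ in which, for some $a$, every $x$ equals $\lim_t\gamma_0(y,t)$ for some $y<a$. We show that $\LCSL^n$ refutes this sentence.

Color each $n$-variable word $u$ over $\{0,1\}$ by the set of $y<a$ such that $\gamma_0(y,|u|)$ codes a prefix of $u$. Let $W$ be a solution, and choose $y<a$ such that $\lim_t\gamma_0(y,t)$ codes $W[0]$. For $i<2$, let $u_i=W[i\,x_0\cdots x_{n-1}\,0^t]$. Then $\pi(u_0)=\pi(u_1)$, and $W[0]$ is a prefix of $u_0$ but not of $u_1$. For large $t$, the number $y$ belongs to the color of $u_0$ and not to that of $u_1$, a contradiction.
\end{proof}

\section{Conclusion and open questions}\label{sec:questions}

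Main Theorem~\ref{thm:main} concerns colorings of tuples. It does not determine the first-order part of $\CSL^1_2$, and it says nothing about the questions on Hindman's theorem raised in~\cite{lp}. A natural next step is to define patterns for variable words, where the color may also depend on the letters.

\begin{question}
Which pattern-avoidance consequences of the Carlson-Simpson lemma are $\Pi^1_1$-conservative over $\RCA+\BSig_2$?
\end{question}

The sentence $\Card$ follows from $\BSig_3$, so the obstruction of Section~\ref{sec:unavoidable} disappears at the next level of collection.

\begin{question}
For $j\geq3$, is there a decidable characterization of the Ramsey-like theorems which are $\Pi^1_1$-conservative over $\RCA+\BSig_j$?
\end{question}

Last, the conservative theory of Corollary~\ref{cor:max} may be redundant.

\begin{question}
Does $\WKL+\RT^2_2$ prove that every 2-coloring of triples has an infinite set avoiding the two alternating patterns on four points?
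\end{question}

\begin{thebibliography}{99}

\bibitem{belanger} D.~R. Belanger. Conservation theorems for the cohesiveness principle. arXiv:2212.13011.

\bibitem{cjs} P.~A. Cholak, C.~G. Jockusch and T.~A. Slaman. On the strength of Ramsey's theorem for pairs. \emph{J. Symbolic Logic} 66 (2001).

\bibitem{csy} C.~T. Chong, T.~A. Slaman and Y.~Yang. $\Pi^1_1$-conservation of combinatorial principles weaker than Ramsey's theorem for pairs. \emph{Adv. Math.} 230 (2012).

\bibitem{cs} C.~J. Conidis and T.~A. Slaman. Random reals, the rainbow Ramsey theorem, and arithmetic conservation. \emph{J. Symbolic Logic} 78 (2013).

\bibitem{fkwy} M.~Fiori-Carones, L.~A. Ko{\l}odziejczyk, T.~L. Wong and K.~Yokoyama. An isomorphism theorem for models of Weak K\"onig's Lemma without primitive recursion. arXiv:2112.10876.

\bibitem{hajek} P.~H\'ajek. Interpretability and fragments of arithmetic. In \emph{Arithmetic, Proof Theory, and Computational Complexity}, Oxford University Press, 1993.

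\bibitem{hp} P.~H\'ajek and P.~Pudl\'ak. \emph{Metamathematics of First-Order Arithmetic}. Springer, 1998.

\bibitem{hwang} Hwang. Proof of the $\Pi^1_1$ conservation of $\RT^2_2$ over $\RCA+\BSig_2$, 2026, as reported in~\cite{patey-ovw}.

\bibitem{jockusch} C.~G. Jockusch. Ramsey's theorem and recursion theory. \emph{J. Symbolic Logic} 37 (1972).

\bibitem{lp} Q.~Le Hou\'erou and L.~Patey. $\Pi^0_4$ conservation of a Carlson-Simpson lemma for 1-variable words. arXiv:2607.28116.

\bibitem{lpy} Q.~Le Hou\'erou, L.~Levy Patey and K.~Yokoyama. $\Pi^0_4$ conservation of Ramsey's theorem for pairs. Preprint, 2024.

\bibitem{patey-like} L.~Patey. Ramsey-like theorems and moduli of computation. \emph{J. Symbolic Logic} 87 (2022).

\bibitem{patey-ovw} L.~Patey. The first-order part of the Ordered Variable Word theorem. arXiv:2610.27643.

\bibitem{simpson} S.~G. Simpson. \emph{Subsystems of Second Order Arithmetic}. Second edition, Cambridge University Press, 2009.

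\bibitem{ss} S.~G. Simpson and R.~L. Smith. Factorization of polynomials and $\Sigma^0_1$ induction. \emph{Ann. Pure Appl. Logic} 31 (1986).

\bibitem{wang} W.~Wang. Some logically weak Ramseyan theorems. \emph{Adv. Math.} 261 (2014).

\bibitem{yokoyama} K.~Yokoyama. On $\Pi^1_1$ conservativity for $\Pi^1_2$ theories in second order arithmetic. In \emph{Proceedings of the 10th Asian Logic Conference}, World Scientific, 2010.

\end{thebibliography}

\end{document}
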